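\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[The bicanonical map of ball quotients]{Curves of low degree and the bicanonical map on the Cartwright-Steger surface and other ball quotients}
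\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the N\'eron-Severi lattice of the Cartwright-Steger surface. Every curve on it has canonical degree divisible by $9$ and geometric genus at least $4$, and we find all $m\ge2$ and $k$ for which $mK$ is $k$-very ample. We then prove that, outside finitely many commensurability classes, every smooth compact arithmetic quotient of the $2$-ball is embedded by its bicanonical system. For this we show that on a congruence quotient the degree of a curve of non-negative self-intersection is at least a fixed multiple of the Euler number.
\end{abstract}

\maketitle

In this paper a \emph{ball quotient} is a surface $S=\bbB/\Gamma$, where $\bbB$ is the complex $2$-ball and $\Gamma\subset\PU(2,1)$ is a torsion free cocompact lattice. Then $K_S$ is ample and $K_S^2=3c_2(S)=9\chi(\calO_S)$. The \emph{degree} of a curve $C$ on $S$ is $K_SC$. By Reider's theorem \cite{reider}, only a curve of degree at most $3$ can prevent the bicanonical map of $S$ from being an embedding.

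Let $X$ be the Cartwright-Steger surface \cite{CS}, a ball quotient with $K_X^2=9$ and $p_g=q=1$. Keum \cite{K} proved that $X$ carries no curve $B$ with $K_XB=2$, $B^2=0$, and none with $3B$ numerically equivalent to $K_X$. Hence $2K_X$ is very ample. Borisov and Yeung \cite{BY} obtained the very ampleness from explicit equations. Our first result is a sharp form of Keum's theorem. Recall that a line bundle $L$ is \emph{$k$-very ample} if $H^0(L)\to H^0(L|_Z)$ is surjective for every subscheme $Z$ of length $k+1$. Thus $1$-very ample means very ample, and $2$-very ample means very ample with no trisecant line.

\begin{theorem}\label{Main}
Let $X$ be the Cartwright-Steger surface.
\begin{enumerate}
\item There is an orthogonal decomposition
$$\NS(X)=\bbZ K_X\oplus\bbZ r_1\oplus\bbZ r_2,\qquad K_X^2=9,\quad r_1^2=r_2^2=-2.$$
\item The degree of every curve on $X$ is divisible by $9$. Every irreducible curve has geometric genus at least $4$, with equality exactly for the totally geodesic curves of degree $9$. Such curves exist.
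\item $2K_X$ is $k$-very ample if and only if $k\le 1$. For $m\ge3$, $mK_X$ is $k$-very ample if and only if $k\le 9m-20$.
\end{enumerate}
\end{theorem}

The proof uses neither the equations of $X$ nor Borisov's involution, on which the proof in \cite{K} depends.

Next we extend the embedding theorem to other ball quotients. Let $\tilde\Gamma$ be the preimage of $\Gamma$ in $\SU(2,1)$. Congruence lattices, which may have torsion, are defined in \S\ref{cong}.

\begin{theorem}\label{General}
Let $S=\bbB/\Gamma$ be a ball quotient with $K_S^2>9$. The bicanonical map of $S$ is an embedding with no trisecant line in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ is a finite \'etale cover of the Cartwright-Steger surface;
\item[(b)] the traces of some finite index subgroup of $\tilde\Gamma$ lie in a field not containing $\sqrt{-3}$;
\item[(c)] $\Gamma$ is contained in a congruence lattice of orbifold Euler number at least $2\cdot10^5$.
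\end{enumerate}
\end{theorem}

Case (b) does not require $\Gamma$ to be arithmetic. It includes all arithmetic lattices whose CM field does not contain $\sqrt{-3}$. Case (c) has the following consequence.

\begin{corollary}\label{Finite}
The arithmetic ball quotients whose bicanonical map is not an embedding lie in finitely many commensurability classes. Only finitely many of them are quotients by congruence lattices.
\end{corollary}

It was known that $2K_S$ is very ample when the injectivity radius of $S$ is large \cite{HT}. We make no assumption on the injectivity radius. Very ampleness for all ball quotients other than a few fake projective planes was stated in \cite{Y}, but the proof has gaps; see \cite[\S6]{CK} and the introduction of \cite{BY}. We use no result of \cite{Y}. When $K_S^2>9$, the difficulty is a single curve of genus $2$ and self-intersection $0$, no multiple of which need move. In case (c) it is excluded by a general bound.

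\begin{theorem}\label{Degree}
Let $S$ be a ball quotient by a congruence lattice. Every non-zero effective divisor $D$ on $S$ with $D^2\ge0$ satisfies
$$K_SD>10^{-5}\,c_2(S).$$
\end{theorem}

The idea of turning a spectral gap into a bound linear in the volume is that of Abramovich's theorem on the gonality of modular curves \cite{A}. For linear systems in higher dimension the corresponding eigenvalue estimate is due to Bourguignon, Li and Yau \cite{BLY}. These arguments need a map to projective space, whereas $\calO_S(D)$ may have only one section. We get a test function from that one section, by combining a vortex metric as in Bradlow \cite{Br} with an integrated form of the computation in Yau's Schwarz lemma \cite{Yau}.

We do not prove that \emph{every} ball quotient is bicanonically embedded. The last section says what is left.

\section{Known facts}

We write $\sim$ for numerical equivalence.

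\subsection{Curves on a ball quotient}
An irreducible curve $C$ of geometric genus $g$ on a ball quotient $S$ satisfies
\begin{equation}\label{GB}
K_SC\le 3g-3,
\end{equation}
with equality if and only if $C$ is totally geodesic. This is the Gauss-Bonnet formula on the normalization of $C$, together with the Gauss equation. In particular $g\ge2$.

\subsection{The Cartwright-Steger surface}\label{factsCS}
The following facts are from \cite{CS} and \cite{CKY}. They are collected, in the same notation, in \cite[\S1]{K}.

We have $H_1(X,\bbZ)=\bbZ^2$, so the integral cohomology of $X$ has no torsion. The group $H^2(X,\bbZ)$ has rank $5$ and $\NS(X)$ has rank $3$. The Albanese map $\alpha:X\to\Alb(X)$ is a fibration over an elliptic curve, with reduced fibres.

There is an automorphism $\sigma$ of order $3$ with exactly nine fixed points. The points $O_1,O_2,O_3$ have type $\frac13(1,1)$ and the points $Q_1,\dots,Q_6$ have type $\frac13(1,2)$. The induced automorphism of $\Alb(X)$ has exactly three fixed points $t_0,t_1,t_2$, and
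$$\alpha(O_i)=t_0,\qquad \alpha(Q_i)=t_1,\qquad \alpha(Q_{i+3})=t_2\qquad(i=1,2,3).$$

We need four $\sigma$-invariant totally geodesic curves $E_1,E_3,C_1,C_2$ of geometric genus $4$. They avoid the points $Q_j$. Both $C_1$ and $C_2$ have multiplicities $0,1,2$ at $O_1,O_2,O_3$. One has $K_X\sim E_3$, and the intersection numbers are those of Table~\ref{int}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
&$E_1$&$E_3$&$C_1$&$C_2$\\ \hline\hline
$E_1$&5&9&11&11\\
$E_3$&9&9&9&9\\
$C_1$&11&9&$-1$&17\\
$C_2$&11&9&17&$-1$\\ \hline
\end{tabular}
\medskip
\caption{}\label{int}
\end{table}

Let $\zeta=e^{2\pi i/3}$. As modules over $\langle\sigma\rangle$, both $H^1(X,\bbZ)$ and $H^3(X,\bbZ)$ are isomorphic to $\bbZ[\zeta]$. The Lefschetz formula then reads $9=4+\tr(\sigma^*|H^2(X,\bbZ))$. So $\sigma$ acts trivially on $H^2(X,\bbZ)$, as in \cite[Proposition 1]{K}.

\subsection{Congruence lattices}\label{cong}
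Let $G$ be a connected almost simple algebraic group over $\bbQ$ such that $G(\bbR)$ is the product of $\SU(2,1)$ and a compact group. A \emph{congruence subgroup} of $G$ is the intersection of $G(\bbQ)$ with a compact open subgroup of the group of finite adelic points. A lattice in $\PU(2,1)$ is \emph{arithmetic} if, for some $G$, it is commensurable with the image of a congruence subgroup. It is a \emph{congruence lattice} if it contains such an image.

Every arithmetic lattice $\Gamma$ lies in a congruence lattice. Indeed $\Gamma$ acts on $G$ by automorphisms defined over $\bbQ$ \cite{Bo2}. A congruence subgroup has finitely many $\Gamma$-conjugates. Their intersection is a congruence subgroup normalized by $\Gamma$, and its image generates a lattice together with $\Gamma$.

The next result is due to Bergeron and Clozel, who attribute it in essence to Harris and Li. It is stated in \cite{BC} for torsion free congruence subgroups. The form below follows by pulling back eigenfunctions.

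\begin{theorem}[{\cite[Th\'eor\`eme 1]{BC}}]\label{gap}
Let $S$ be a ball quotient by a congruence lattice, with the locally symmetric metric of sectional curvature in $[-4,-1]$. The first non-zero eigenvalue of the Laplacian on functions is at least $84/25$.
\end{theorem}

\section{First step of the proofs}

We use the following extension of Reider's theorem.

\begin{theorem}[Beltrametti-Sommese \cite{BS}]\label{BS}
Let $L$ be a nef divisor on a smooth projective surface $S$, with $L^2\ge4k+5$. If $K_S+L$ is not $k$-very ample, then there is an effective divisor $D$ with
$$LD-k-1\le D^2<LD/2<k+1.$$
\end{theorem}

\begin{lemma}\label{reduction}
For a ball quotient $S$ with $K_S^2>9$ the following are equivalent:
\begin{enumerate}
\item[(i)] $2K_S$ is $2$-very ample;
\item[(ii)] $2K_S$ is very ample;
\item[(iii)] $S$ contains no irreducible curve of degree $2$.
\end{enumerate}
An irreducible curve $B$ of degree $2$ is smooth of genus $2$, and $B^2=0$.
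\end{lemma}

\begin{proof}
Note that $K_S^2\ge18$. Let $B$ be irreducible with $K_SB\le2$. The Hodge index theorem gives $B^2\le0$, so
$$2\le 2g(B)-2\le 2p_a(B)-2=K_SB+B^2\le2.$$
Hence $K_SB=2$, $B^2=0$, and $B$ is smooth of genus $2$. A line bundle of degree $4$ on $B$ has three sections and cannot be very ample. So (ii) implies (iii). Clearly (i) implies (ii).

Suppose that (i) fails. Theorem \ref{BS} with $L=K_S$ and $k=2$ gives an effective $D\ne0$ with $K_SD\le5$ and $K_SD-D^2\le3$. Since $K_SD-D^2$ is even,
$$K_SD-2\le D^2\le (K_SD)^2/18.$$
This is false for $K_SD=3,4,5$. So a component of $D$ has degree at most $2$, hence exactly $2$, and (iii) fails.
\end{proof}

\section{Key Lemma}

The lattice spanned by the curves of Table \ref{int} has determinant $18^2$. To find $\NS(X)$ we have to decide which of its elements are divisible by $3$.

\begin{lemma}\label{Key}
In $\NS(X)$,
\begin{enumerate}
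\item the class of $C_1-C_2$ is divisible by $3$;
\item the class of $K_X$ is not divisible by $3$.
\end{enumerate}
\end{lemma}

Assertion (2) is known. In \cite{K} it is deduced from a computation of Cartwright and Steger showing that $\pi_1(X)$ does not lift to $\SU(2,1)$. We derive both assertions from the fixed points of $\sigma$. The tool for (1) is Borel's equivariant cohomology \cite{Bo1}.

Put $\Sigma=\langle\sigma\rangle$. For a $\Sigma$-linearized line bundle $L$ and a fixed point $x$, let $\wt(L,x)\in\bbZ/3\bbZ$ be such that $\sigma$ acts on the fibre $L_x$ by $\zeta^{\wt(L,x)}$.

\begin{proof}[Proof of (1)]
Consider the spectral sequence
$$E_2^{a,b}=H^a(\Sigma,H^b(X,\bbZ))\Longrightarrow H^{a+b}_\Sigma(X,\bbZ).$$
For $b$ even, $H^b(X,\bbZ)$ is a free abelian group with trivial action, so $E_2^{a,b}=0$ for $a$ odd. For $b=1,3$ it is $\bbZ[\zeta]$, which has no invariants, so $E_2^{a,b}=0$ for $a$ even. All non-zero terms therefore have even total degree, and $E_2=E_\infty$.

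Linearize $L=\calO_X(C_1-C_2)$ as a subsheaf of the sheaf of rational functions. The weights at the $Q_j$ are zero, since the curves avoid these points. At $O_i$ the differential of $\sigma$ is a scalar. Hence the weight at $O_i$ of the ideal sheaf of an invariant curve depends only on the multiplicity of the curve there. The curves $C_1$ and $C_2$ have the same multiplicities, so all nine weights of $L$ vanish.

Let $c\in H^2_\Sigma(X,\bbZ)$ be the equivariant Chern class of $L$, and let $e$ generate $H^2(\Sigma,\bbZ)$. We have shown that $c$ restricts to zero on the fixed set $X^\Sigma$, and so does $e^2c$. The action is free outside $X^\Sigma$, so
$$H^6_\Sigma(X,X^\Sigma;\bbZ)=H^6(X/\Sigma,X^\Sigma;\bbZ)=0.$$
Therefore $e^2c=0$. On the other hand the spectral sequence is multiplicative, and $e^2c$ represents the class of $c_1(L)$ in
$$E_\infty^{4,2}=H^4(\Sigma,\bbZ)\otimes H^2(X,\bbZ)\cong H^2(X,\bbZ)/3H^2(X,\bbZ).$$
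Thus $c_1(L)=3V$ with $V\in H^2(X,\bbZ)$. The class $V$ has type $(1,1)$, so it lies in $\NS(X)$.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that $K_X\sim3D$. The class $\sigma^*D-D$ lies in $\Pic^0(X)$, and $\sigma^*-1$ is a surjective endomorphism of this elliptic curve. After changing $D$ by an element of $\Pic^0(X)$ we may assume that the line bundle $D$ is invariant. Then $K_X=3D+\alpha^*N$ in $\Pic(X)$, where $N$ is an invariant line bundle of degree $0$ on $\Alb(X)$.

Since $\Sigma$ is cyclic, $D$ and $N$ can be linearized. The resulting linearization of $K_X$ differs from the natural one by a character. So there is a constant $a$ with
$$\wt(K_X,x)=\wt(N,\alpha(x))+a$$
for all fixed points $x$. Sum over $x=O_1,Q_1,Q_4$. The determinant of $d\sigma$ is $1$ at $Q_1$ and $Q_4$ but not at $O_1$. We get $\sum_i\wt(N,t_i)\neq0$.

Now take a non-zero invariant rational section of $N$. Its divisor is $\sum n_it_i$ plus a combination of free orbits, so $\sum n_i\equiv\deg N=0\pmod3$. The derivative of $\sigma$ on $\Alb(X)$ is constant. Hence $\wt(N,t_i)=\pm n_i$, with a sign independent of $i$, and $\sum_i\wt(N,t_i)=0$. This is a contradiction.
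\end{proof}

\section{Proof of Theorem \ref{Main}}

Write $K=K_X$.

\bigskip
{\bf Step I.} \textit{Assertions (1) and (2) hold.}

\begin{proof}
Put $U=E_1-K$ and $V=(C_1-C_2)/3$. Both lie in $\NS(X)$ by Lemma \ref{Key}(1). Table \ref{int} shows that $K,U,V$ are mutually orthogonal, and
$$U^2=V^2=-4,\qquad C_1K=9,\quad C_1U=2,\quad C_1V=-6.$$
Since $\NS(X)$ has rank $3$, it follows that $C_1\sim K-\frac12U+\frac32V$. So the classes
$$r_1=\tfrac12(U+V)=K+2V-C_1,\qquad r_2=\tfrac12(U-V)=K+V-C_1$$
are integral. They are orthogonal to $K$ and to each other, and have square $-2$.

Let $\Lambda=\bbZ K\oplus\bbZ r_1\oplus\bbZ r_2$. The group $\NS(X)/\Lambda$ is contained in $\Lambda^\vee/\Lambda\cong\bbZ/9\bbZ\oplus(\bbZ/2\bbZ)^2$. If it is non-trivial, it has an element of prime order, and then $\NS(X)$ contains one of
$$K/3,\qquad r_1/2,\qquad r_2/2,\qquad (r_1+r_2)/2.$$
The first is excluded by Lemma \ref{Key}(2). The next two have square $-1/2$. The last has square $-1$ and degree $0$, while $D^2\equiv KD\pmod2$ for every divisor $D$. Hence $\NS(X)=\Lambda$.

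All degrees are therefore multiples of $9$. The statement on the genus follows from \eqref{GB}, and the curves of \S\ref{factsCS} show that it is sharp.
\end{proof}

{\bf Step II.} \textit{$2K$ is very ample, and $mK$ is $(9m-20)$-very ample for $m\ge3$.}

\begin{proof}
If $2K$ were not very ample, Reider's theorem, in the form given in \cite[Theorem IV.11.4]{BHPV}, would give a curve $B$ with $KB\le2$ or $K\sim3B$. Step I excludes both.

For $m\ge3$ put $n=m-1$, $L=nK$ and $k=9m-20=9n-11$. Then
$$L^2-(4k+5)=9(n-2)^2+3>0.$$
If $mK$ is not $k$-very ample, let $D$ be the divisor given by Theorem \ref{BS}. From $nKD<2(k+1)<18n$ and Step I we get $KD=9$. The Hodge index theorem gives $D^2\le9$. So $LD-D^2\ge9n-9>k+1$, a contradiction.
\end{proof}

{\bf Step III.} \textit{For $m\ge3$, $mK$ is not $(9m-19)$-very ample.}

\begin{proof}
Let $\theta$ be a non-zero holomorphic $2$-form, with divisor $E$. Since $E$ has degree $9$, it is reduced and irreducible by Step I. Let $x$ span $H^1(\calO_X)$. We have $\theta x\cup x=0$, so $\theta x=0$ in $H^1(K)$ by Serre duality. The exact sequence
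$$H^0(E,K|_E)\to H^1(\calO_X)\xrightarrow{\ \theta\ }H^1(K)$$
now gives a non-zero section $t$ of $K|_E$. The zero scheme $Z\subset E$ of $t^{m-2}$ has length $9m-18$, and $(mK|_E)(-Z)\cong2K|_E$ is the dualizing sheaf of $E$. Therefore
$$H^1(E,(mK|_E)(-Z))\ne0,\qquad H^1(E,mK|_E)\cong H^0(\calO_E(-Z))^\vee=0.$$
So $H^0(E,mK|_E)\to H^0(mK|_Z)$ is not surjective, and neither is $H^0(X,mK)\to H^0(mK|_Z)$.
\end{proof}

{\bf Step IV.} \textit{$2K$ is not $2$-very ample.}

\begin{proof}
The fibres of $\alpha$ are reduced, so a non-zero holomorphic $1$-form on $X$ has a finite zero scheme $Z$, of length $c_2(X)=3$. The Koszul sequence twisted by $K$ is
$$0\to \calO_X(K)\to\Omega^1_X(K)\to\calI_Z(2K)\to0.$$
We have $H^2(\Omega^1_X(K))\cong H^0(T_X)^\vee=0$, so $H^1(\calI_Z(2K))$ surjects onto $H^2(K)=\bbC$. Since $H^1(2K)=0$, the map $H^0(2K)\to H^0(2K|_Z)$ is not surjective.
\end{proof}

A $k$-very ample line bundle is $(k-1)$-very ample, so Steps II, III and IV prove assertion (3).

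\begin{remark}
The scheme $Z$ of Step IV consists of the three nodes of the Albanese fibres. Szab\'o \cite{Sz} computed their coordinates in $\bbP^9$ and observed that they are collinear. Step IV proves this without coordinates.
\end{remark}

\section{Lattices that lift to $\SU(2,1)$}

If $\Gamma$ lifts to $\SU(2,1)$, the tautological line bundle on $\bbB\subset\bbP^2$ descends to a cube root of $K_S$ \cite[Lemma 8.3]{Ko}. For fake projective planes this was used in \cite[\S10]{PY}. Here is a criterion for lifting which depends only on the commensurability class.

\begin{proposition}\label{lift}
Let $S=\bbB/\Gamma$ be a ball quotient. Suppose that a finite index subgroup $\Delta\subset\tilde\Gamma$ has all its traces in a field $\ell\subset\bbC$ with $\sqrt{-3}\notin\ell$. Then $\Gamma$ lifts to $\SU(2,1)$, and $K_S$ is divisible by $3$ in $\Pic(S)$.
\end{proposition}

\begin{proof}
We may assume that $\Delta$ is normal in $\tilde\Gamma$. Let $A\subset M_3(\bbC)$ be the $\ell$-span of $\Delta$. We recall the standard argument that $A$ is an $\ell$-form of $M_3(\bbC)$. The lattice $\Delta$ acts irreducibly on $\bbC^3$, so it contains a $\bbC$-basis $g_1,\dots,g_9$ of $M_3(\bbC)$. If $g=\sum c_jg_j$ is in $\Delta$, then the $c_j$ solve the non-degenerate linear system $\tr(gg_i)=\sum_j c_j\tr(g_jg_i)$, and hence lie in $\ell$. Thus $A\otimes_\ell\bbC=M_3(\bbC)$. In particular $A$ is a central simple $\ell$-algebra, its scalar matrices are the elements of $\ell$, and $\det(A)\subset\ell$.

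Every $\gamma\in\tilde\Gamma$ normalizes $A$. By the Skolem-Noether theorem $\gamma=c(\gamma)a$ with $c(\gamma)\in\bbC^*$ and $a\in A^*$. This defines a homomorphism
$$c:\tilde\Gamma\to\bbC^*/\ell^*.$$
Since $c(\gamma)^3\det a=1$, the image of $c$ is a vector space over $\bbZ/3\bbZ$. The scalar matrix $\zeta$ has non-trivial image, because $\zeta\notin\ell$. Composing $c$ with a suitable linear form gives a homomorphism $\tilde\Gamma\to\bbZ/3\bbZ$ which is bijective on the centre $\langle\zeta\rangle$. Its kernel maps isomorphically onto $\Gamma$.
\end{proof}

By Lemma \ref{Key}(2), the condition $\sqrt{-3}\notin\ell$ cannot be dropped.

\section{Proof of Theorem \ref{Degree}}

Let $\omega$ be the K\"ahler-Einstein form of $S$ with Ricci form $-\omega$. Its class is $2\pi K_S$. We compute in a unitary frame, write subscripts for covariant derivatives, and put
$$\square f=\sum_j f_{j\bar j},\qquad |\partial f|^2=\sum_j|f_j|^2,\qquad \av{f}=\int_Sf\,\omega^2\Big/\int_S\omega^2 .$$
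The Laplace-Beltrami operator is $2\square$. The metric of Theorem \ref{gap} has Ricci curvature $-6$, so ours is $6$ times that metric. Thus the first non-zero eigenvalue of $-\square$ is at least $\frac1{12}\cdot\frac{84}{25}$. That is, every smooth real function $f$ satisfies
\begin{equation}\label{poincare}
\av{|\partial f|^2}\ge\tfrac{7}{25}\big(\av{f^2}-\av{f}^2\big).
\end{equation}
We identify real $(1,1)$-forms with Hermitian matrices, so that $\omega$ is the identity and
\begin{equation}\label{wedge}
2\,a\wedge b=\big(\tr a\,\tr b-\tr(ab)\big)\,\omega^2 .
\end{equation}

Suppose that $D\ne0$ is effective, $D^2\ge0$, and $K_SD\le10^{-5}c_2(S)$. Put
$$M=\frac{2K_SD}{K_S^2},\qquad \kappa=\frac1{15000},\qquad \tau=\frac{399}{400}.$$
Then $0<M\le\kappa/10$. Fix an integer $n\ge4000/M$.

Let $s$ be a section of $\calO_S(D)$ with divisor $D$. Given a smooth Hermitian metric $h$ on $\calO_S(D)$, let $\eta=-i\partial\bar\partial\log h$ be its curvature form, of class $2\pi D$. Put $\rho=\tr\eta$, $|\eta|^2=\tr(\eta\eta)$ and $u=|s|^2$. By \eqref{wedge},
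\begin{equation}\label{chern}
\av{\rho}=M,\qquad \av{\rho^2-|\eta|^2}=\frac{2D^2}{K_S^2}\ge0.
\end{equation}

\bigskip
{\bf Step I.} \textit{There is a metric $h$ with}
\begin{equation}\label{vortex}
\rho=\kappa\big(1-(u/\tau)^n\big).
\end{equation}
\textit{For this metric, $0\le u\le\tau$ and $0\le\rho\le\kappa$.}

\begin{proof}
Let $h_0$ be a metric with harmonic curvature form, and let $u_0=|s|^2_{h_0}$. For $h=h_0e^{\psi}$ we have $\rho=M-\square\psi$, and \eqref{vortex} becomes
$$\square\psi=\kappa(u_0/\tau)^ne^{n\psi}-(\kappa-M).$$
The coefficient of $e^{n\psi}$ is smooth, non-negative and not identically zero, and $\kappa-M$ is a positive constant. By the theorem of Kazdan and Warner \cite[\S10]{KW}, such an equation on a compact manifold has a smooth solution. This is how the vortex equation is solved in \cite{Br}.

At a maximum of $u$ we have $-\rho=\square\log u\le0$. Hence $u\le\tau$ there, and so everywhere.
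\end{proof}

From now on we use this metric. Let $s_j=\nabla_js$ and $s_{jk}=\nabla_k\nabla_js$. Define smooth real functions on $S$ by
$$v=1-u\ge\tfrac1{400},\qquad w=\sum_j|s_j|^2,\qquad P=\sum_{j,k}\eta_{j\bar k}\,\overline{s_j}\,s_k.$$
From $\nabla_{\bar k}s=0$ and $\nabla_{\bar k}s_j=-\eta_{j\bar k}s$ we get
\begin{equation}\label{du}
u_j=s_j\bar s,\qquad u_{j\bar k}=s_j\overline{s_k}-u\,\eta_{j\bar k},\qquad |\partial u|^2=uw,\qquad \square u=w-\rho u.
\end{equation}

\bigskip
{\bf Step II.} \textit{Let $\phi\ge0$ be smooth on $[0,\tau]$ and let $\Phi(x)=\int_0^x\phi$. Then}
\begin{align}
\av{\phi(u)\,w}&=\av{\Phi(u)\,\rho}\le M\,\Phi(\tau),\label{flux}\\
\av{\phi(u)\,P}&\le\kappa M\,\Phi(\tau).\label{fluxP}
\end{align}

\begin{proof}
Let $\Psi$ be a smooth function with $x\Psi'(x)=\Phi(x)$. By \eqref{du},
$$\Psi(u)_{j\bar k}=\phi(u)\,s_j\overline{s_k}-\Phi(u)\,\eta_{j\bar k}.$$
Wedge the exact form $i\partial\bar\partial\Psi(u)$ with $\omega$ and integrate. This gives the equality in \eqref{flux}, and the inequality follows from $\rho\ge0$. Wedging with $\eta$ instead gives, by \eqref{wedge},
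$$\av{\phi(u)(\rho w-P)}=\av{\Phi(u)(\rho^2-|\eta|^2)}.$$
Using \eqref{chern}, then $0\le\rho\le\kappa$, and then \eqref{flux}, we obtain
\begin{align*}
\av{\phi(u)P}&\le\av{\phi(u)\rho w}+\av{(\Phi(\tau)-\Phi(u))(\rho^2-|\eta|^2)}\\
&\le\kappa\av{\phi(u)w}+\kappa\av{(\Phi(\tau)-\Phi(u))\rho}=\kappa M\,\Phi(\tau).\qedhere
\end{align*}
\end{proof}

This is the only place where the hypothesis $D^2\ge0$ is used.

\bigskip
{\bf Step III.} \textit{We have $\av{w^2/v^3}<3.1\,M$.}

\begin{proof}
Since $\eta$ is closed,
$$\sum_k\nabla_k\nabla_{\bar k}s_j=-\rho_js-\sum_k\eta_{j\bar k}s_k .$$
Since the Ricci form is $-\omega$,
$$\sum_k(\nabla_k\nabla_{\bar k}-\nabla_{\bar k}\nabla_k)s_j=(1+\rho)s_j .$$
These give the Bochner formula
$$\square w=\sum_{j,k}|s_{jk}|^2+u|\eta|^2-2\re\sum_j\rho_j\,s\,\overline{s_j}-2P-(1+\rho)w.$$
By \eqref{vortex}, $\rho$ is a decreasing function of $u$. So $\sum_j\rho_js\overline{s_j}=\frac{d\rho}{du}\,uw\le0$, and
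\begin{equation}\label{bochner}
\square w\ge\sum_{j,k}|s_{jk}|^2-2P-(1+\rho)w.
\end{equation}

Put $R=\re\sum_{j,k}s\,s_{jk}\,\overline{s_j}\,\overline{s_k}$. Differentiating $w$ gives
$$R=\re\sum_kw_ku_{\bar k}+uP.$$
We also have
$$0\le\sum_{j,k}\Big|s_{jk}+\frac{2\bar s\,s_js_k}{v}\Big|^2=\sum_{j,k}|s_{jk}|^2+\frac{4R}{v}+\frac{4uw^2}{v^2}.$$
Insert both into \eqref{bochner} and divide by $v$. Since $(1/v)_{\bar k}=u_{\bar k}/v^2$ and $4u+2v=2+2u$, the result is
$$\frac{\square w}{v}\ge-4\re\sum_kw_k\Big(\frac1v\Big)_{\bar k}-\frac{4uw^2}{v^3}-\frac{(2+2u)P}{v^2}-\frac{(1+\rho)w}{v}.$$
Take averages and integrate by parts. The left side becomes $T$ and the first term on the right becomes $4T$, where by \eqref{du}
$$T=\av{w\,\square(1/v)}=\av{\frac{(1+u)w^2}{v^3}-\frac{\rho uw}{v^2}}.$$
Rearranging,
$$\av{\frac{(3-u)w^2}{v^3}}\le\av{\frac wv}+\av{\frac{(1+2u)\rho w}{v^2}}+\av{\frac{(2+2u)P}{v^2}}.$$

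Now apply Step II, noting that $\int_0^\tau(1-x)^{-2}dx<400$. The three terms on the right are at most $M\log400$, $1200\kappa M$ and $1600\kappa M$ respectively. Since $3-u\ge2$, $\log400<6$ and $2800\kappa<0.2$, we get $2\av{w^2/v^3}<6.2\,M$.
\end{proof}

Our test function is
$$f=\sqrt v-\tfrac1{20}.$$
It is smooth, and $0\le f<1$.

\bigskip
{\bf Step IV.} \textit{We have $\av{f^2}<5M$.}

\begin{proof}
By \eqref{du} and \eqref{flux}, and since $\log 400=5.991\dots$,
$$\av{|\partial f|^2}=\av{\frac{uw}{4v}}\le\frac M4(\log400-\tau)<\frac54M.$$
So \eqref{poincare} gives $\av{f^2}-\av f^2<\frac{125}{28}M<4.47\,M$.

To bound the mean, put $y=u/\tau$. By \eqref{vortex}, $f=f\rho/\kappa+fy^n$. We have $f=(\tau-u)/(\sqrt v+\frac1{20})\le10(1-y)$, so $fy^n\le10/n$. Also $\av{\rho^2}\le\kappa M\le\kappa^2/10$. By the Cauchy-Schwarz inequality,
$$0\le\av f\le\sqrt{\av{f^2}/10}+10/n.$$
As $\av{f^2}<1$ and $n\ge4000/M$, it follows that
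$$\av f^2\le\tfrac1{10}\av{f^2}+107/n<\tfrac1{10}\av{f^2}+0.03\,M.$$
Hence $0.9\av{f^2}<4.5\,M$.
\end{proof}

{\bf Step V.} \textit{We have $\av{fw/v^{3/2}}>3.95\,M$.}

\begin{proof}
Apply \eqref{flux} to the function $\phi$ with $\phi(u)=f/v^{3/2}$. Here
$$\Phi(\tau)=\int_{1/400}^1\big(\sqrt x-\tfrac1{20}\big)x^{-3/2}dx=\log400-1.9>4.09,$$
and
$$\Phi(\tau)-\Phi(u)=\int_{1/400}^v\big(\sqrt x-\tfrac1{20}\big)x^{-3/2}dx\le400\int_{1/400}^v\big(\sqrt x-\tfrac1{20}\big)x^{-1/2}dx=400f^2.$$
Using $0\le\rho\le\kappa$ and Step IV, we get
$$\av{fw/v^{3/2}}=\av{\Phi(u)\rho}\ge4.09\,M-400\kappa\av{f^2}>\big(4.09-\tfrac2{15}\big)M>3.95\,M.\qedhere$$
\end{proof}

Steps III, IV, V and the Cauchy-Schwarz inequality now give
$$15.6\,M^2<\av{fw/v^{3/2}}^2\le\av{f^2}\av{w^2/v^3}<15.5\,M^2.$$
This contradiction proves Theorem \ref{Degree}.

\section{Proof of Theorem \ref{General} and Corollary \ref{Finite}}

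By Lemma \ref{reduction} we must show that $S$ has no irreducible curve $B$ of degree $2$. Suppose that it has one. Then $B^2=0$, so $B$ is nef.

\bigskip
{\bf Case (a).} The push-forward of $B$ to $X$ has degree $2$, contrary to Theorem \ref{Main}(2).

\bigskip
{\bf Case (b).} By Proposition \ref{lift}, $K_SB$ is divisible by $3$, a contradiction.

\bigskip
{\bf Case (c).} Let $\Gamma'\supset\Gamma$ be a congruence lattice with orbifold Euler number $e(\Gamma')\ge2\cdot10^5$. It contains the image $\Gamma_1$ of a torsion free congruence subgroup. Put $S_1=\bbB/\Gamma_1$ and $S_2=\bbB/(\Gamma\cap\Gamma_1)$, and let $p:S_2\to S$ and $p_1:S_2\to S_1$ be the natural \'etale maps. The divisor $D=p_{1*}p^*B$ on $S_1$ is non-zero, effective and nef, so $D^2\ge0$. Its degree is
$$K_{S_1}D=2[\Gamma:\Gamma\cap\Gamma_1]\le2[\Gamma':\Gamma_1]=\frac{2c_2(S_1)}{e(\Gamma')}\le10^{-5}c_2(S_1).$$
This contradicts Theorem \ref{Degree}, and Theorem \ref{General} is proved.

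\bigskip
For the corollary, let $S=\bbB/\Gamma$ be arithmetic with $2K_S$ not very ample. By \S\ref{cong} there is a congruence lattice $\Gamma'\supset\Gamma$, and we take $\Gamma'=\Gamma$ if $\Gamma$ is one. Then $e(\Gamma')<2\cdot10^5$. This is clear if $K_S^2=9$, and it follows from case (c) otherwise. The orbifold Euler number is proportional to the covolume. By Wang's theorem \cite{W}, $\PU(2,1)$ has only finitely many conjugacy classes of lattices of bounded covolume. So there are finitely many possibilities for $\Gamma'$, which proves both assertions.

\section{Further discussion}

Theorem \ref{Degree} also applies to embeddings of higher order.

\begin{proposition}
Let $S$ be a ball quotient by a congruence lattice, with $c_2(S)\ge2(k+1)10^5$. Then $2K_S$ is $k$-very ample, unless $S$ contains an irreducible curve $C$ with $C^2<0$ and $K_SC\le k$.
\end{proposition}

\begin{proof}
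If $2K_S$ is not $k$-very ample, Theorem \ref{BS} gives an effective $D\ne0$ with $K_SD<2(k+1)\le10^{-5}c_2(S)$. By Theorem \ref{Degree}, $D$ and all of its components have negative self-intersection. Moreover $K_SD\le k+1+D^2\le k$.
\end{proof}

We have not treated fake projective planes, for which see \cite{CK}. For $K_S^2>9$, Lemma \ref{reduction} reduces the general embedding problem to one question: can a ball quotient contain a smooth curve of genus $2$ and self-intersection $0$? We have neither a proof that it cannot nor an example. By Theorem \ref{General}, an example cannot cover the Cartwright-Steger surface, and $\sqrt{-3}$ must lie in the trace field of every finite index subgroup of $\tilde\Gamma$. Its lattice must be either non-arithmetic or contained in one of the finitely many congruence lattices of orbifold Euler number less than $2\cdot10^5$.

\end{document}
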